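# Equilibrium Computation in Atomic Splittable Routing Games Is PPAD-Complete for Three Players on Series-Parallel Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the complexity of computing an equilibrium in atomic splittable routing games with convex cost functions. In these games each player sends a fixed demand through a congested network and may divide it among paths. Our players share a source, a sink and the cost functions, and differ only in their demands. On parallel links, a polynomial-time algorithm is known for any fixed number of such players. We show that on series-parallel networks the problem is PPAD-complete already for three players. Earlier PPAD-hardness required player-specific costs and general networks. Two algorithms delimit this result. For two players, an $\epsilon$-equilibrium can be computed in time quasi-polynomial in the input size and $\log(1/\epsilon)$. For any fixed number of players, it can be computed in time polynomial in $1/\epsilon$, the input size, and the magnitudes of the numbers involved.

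## 1 Introduction

A basic task of algorithmic game theory is to identify which features of a game make its equilibria hard to compute. We take up this task for atomic splittable routing games (ASRGs), a standard model of competition among freight carriers and network operators. Each player routes a demand through a network whose edge costs grow with the total traffic, and splits the demand among paths so as to minimize its own cost.

An equilibrium always exists [17]. If the cost functions are affine, or if the players are identical, it can be found by convex programming [5]. For convex costs and unequal demands, Bhaskar and Lolakapuri [2] gave algorithms for parallel links, one of which takes polynomial time for any fixed number of players. They suggested that some of the structure they used might extend to series-parallel networks. They also showed that it is NP-hard, in general networks, to decide if some equilibrium meets a cost bound.

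Klimm and Warode [14] later proved that finding an equilibrium is PPAD-complete when the players have different affine costs on the same edge. Their reduction stores a bimatrix game in these differences, and the affine problem becomes easy once they are removed. We know of no published hardness result for finding an equilibrium with common cost functions, on any class of networks; see also the recent discussion by Harks [9].

**Our Contribution.** Our main result is that computing an $\epsilon$-equilibrium, with $\epsilon$ given in binary, is PPAD-complete for common convex cost functions (Theorem 4). This holds under three simultaneous restrictions: the network is series-parallel, all players have the same source and sink, and there are only three players. The cost functions are piecewise quadratic and continuously differentiable. Thus the polynomial bound of [2] for a fixed number of players does not extend to series-parallel networks, unless PPAD is solvable in polynomial time.

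The reduction cannot assign variables to players, since there are only three. Nor can it wire gates together freely, since the network has treewidth two. Instead, it stores a whole computation in the binary digits of small changes in the players' marginal costs. It closes the loop with a gadget in which raising the marginal costs *lowers* the total flow.

We complement this with two algorithms. For two players, or for any number of players with two distinct demands, we compute an $\epsilon$-equilibrium in quasi-polynomial time (Theorem 2). So three is the least number of players for which the problem is PPAD-hard, unless PPAD is solvable in quasi-polynomial time. We do not know if two players can be handled in polynomial time. For any fixed number of distinct demands, we give a pseudo-polynomial algorithm (Theorem 3). Hence the exponential precision used by our reduction is necessary, unless PPAD is solvable in polynomial time.

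**Related Work.** Bhaskar, Fleischer, Hoy and Huang [1] showed that on series-parallel networks the equilibrium is unique for two types of players, but need not be for three. Our results show that the complexity changes at the same point. Harks [9] characterized the cost classes that guarantee uniqueness on all networks. For player-specific affine costs, polynomial-time algorithms are known for parallel links [12] and polymatroids [10]. For convex costs on polymatroids there is a pseudo-polynomial algorithm [11]. Mertzios [15] proved convergence of best responses for two players on series-parallel networks. The rate of such dynamics degrades with the curvature of the costs, whereas our bound depends only on its logarithm.

Our proofs use several known ideas. The dynamic program follows the approach to graphical games in [13]. The reduction starts from the two-dimensional fixed point problem of Chen and Deng [3], and uses the averaging technique of [4, 6]. Hardness from exponential precision on graphs of bounded width appears for polymatrix games in [7]. Storing two stacks in a point of the plane is due to Moore [16]. The sections of Section 5.3 are nonlinear, vector-valued versions of Zobel's constant-resistance networks [18].

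## 2 Preliminaries

A *series-parallel network* is a single edge from a source $s$ to a sink $t$, or a series or parallel composition of two such networks. It has $m$ edges. Player $i\in[n]$ chooses an $s$-$t$ flow $f^i$ of value $v_i>0$. We write $v=\sum_i v_i$ and $f_e=\sum_i f^i_e$. Player $i$ pays $\sum_e f^i_e\,l_e(f_e)$, and its *marginal cost* on $e$ is
$$L^i_e(f)=l_e(f_e)+f^i_e\,l_e'(f_e).$$
A flow is an *$\epsilon$-equilibrium* if no player can reduce its cost by more than $\epsilon$.

Cost functions are nonnegative, increasing, convex and continuously differentiable. They are given explicitly as piecewise polynomials with rational coefficients, and $|\mathcal I|$ denotes the input size. As in [2], a number $\Psi\ge\max\{2,v\}$ bounds $l_e$, $l_e'$, $l_e''$ and $1/l_e'$ on $[0,v]$. If $f_e$ and $f^i_e$ each change by at most $\delta$, then $L^i_e$ changes by at most $2\Psi^2\delta$.

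**Lemma 1.** *Let $\Delta(f)$ be the maximum of $\sum_e L^i_e(f)(f^i_e-g_e)$ over players $i$ and flows $g$ of value $v_i$. Then $f$ is a $\Delta(f)$-equilibrium. If $f$ is an $\epsilon$-equilibrium with $\epsilon\le1$, then $\Delta(f)\le(1+m\Psi^4)\sqrt\epsilon$.*

*Proof.* The first statement holds because each player's cost is convex in its own flow. For the second, moving a fraction $\theta$ of the way from $f^i$ to $g$ saves at least $\theta\sum_eL^i_e(f)(f^i_e-g_e)-\theta^2m\Psi^4$. Take $\theta=\sqrt\epsilon$. ∎

We use electrical terminology. *Currents* are vectors on the edges, of arbitrary sign, that satisfy flow conservation. *Voltages* are differences of vector-valued vertex potentials. A *law* is a relation between current and voltage. If currents $z_e$ are conserved at every vertex and $u_e$ are voltages, then
$$\sum_e\langle u_e,z_e\rangle=0.\tag{1}$$

We also use a standard fact about blocks, that is, maximal 2-connected subgraphs. Ignoring directions, a block of a subgraph of a series-parallel network is itself series-parallel between the ends of any of its edges.

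Piecewise linear functions are continuous and are given by their finitely many rational pieces. We write $\mathbf 1$ for the all-ones vector, $e_i$ for the unit vectors, and $\|\cdot\|$ for the Euclidean norm or its operator norm.

## 3 An Algorithm for Two Players

**Theorem 2.** *If the players have at most two distinct demands, an $\epsilon$-equilibrium can be computed in time $\mathrm{poly}(|\mathcal I|)\cdot\big(m\log(n\Psi/\epsilon)\big)^{O(\log m)}$.*

The idea is to cut the network at two vertices into parts of comparable size, and to guess how much flow crosses the cut. With two players, the correct guess can be found by two nested binary searches. In this section we assume exact arithmetic. Appendix A.1 handles precision and completes the proof.

Divide the players into two groups of sizes $n_1,n_2$, with equal demands inside a group. Members of a group share its flow equally. Extend each $l_e$ affinely beyond $v$. If the group flows on $e$ are $X=(X^1,X^2)\ge0$, the marginal cost in group $j$ is
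$$L^j_e(X)=l_e(X^1+X^2)+X^j\,l_e'(X^1+X^2)/n_j.$$
We allow negative flows at a steep price. For a large number $K\ge3n\Psi^2$ and any $X\in\mathbb R^2$, let
$$\Lambda^j_e(X)=L^j_e(X_+)-K X^j_-,$$
where $X_+,X_-\ge0$ are the positive and negative parts of $X$.

Call a matrix *dominant*, with parameters $a,d>0$ and $p,q\ge0$, if it equals
$$\begin{pmatrix}a+p&p\\ q&d+q\end{pmatrix}.$$
Let $\mathcal D$ be the compact convex set of dominant matrices with $a,d\in[1/K,K]$ and $p,q\le K$. In row $j$ of the Jacobian of $\Lambda_e$, the off-diagonal entry is $0$ or $l_e'+X^j_+l_e''/n_j$. The diagonal entry is $l_e'(1+1/n_j)+X^jl_e''/n_j$ if $X^j>0$, and $K$ if $X^j<0$. So the Jacobian lies in $\mathcal D$ almost everywhere. Since $\Lambda_e$ is Lipschitz, for all $X,X'$ we have
$$\Lambda_e(X)-\Lambda_e(X')=Z(X-X')\quad\text{for some }Z\in\mathcal D.\tag{2}$$

A *subproblem* is a connected subgraph with a supply in $\mathbb R^2$ at each vertex, such that the supplies sum to zero. A *solution* consists of currents $X_e$ that meet the supplies and for which the vectors $\Lambda_e(X_e)$ are voltages.

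**Claim 1.** *There is $B=K^{O(m^2)}$ such that the following hold if each $\Lambda_e$ is replaced by a linear map in $\mathcal D$.*

1. *For any series-parallel subgraph, the map from the current through it to the voltage across it is dominant, with $a,d\in[1/B,B]$ and $p,q\le B$.*
2. *Every subproblem has a unique solution. Its currents and voltages are at most $B$ times the largest supply.*

*Proof.* The inverse of a dominant matrix is
$$\begin{pmatrix}d'+q'&-p'\\-q'&a'+p'\end{pmatrix},\qquad (a',d',p',q')=\frac{(a,d,p,q)}{ad+aq+pd},$$
and the same formula leads back. Series composition adds the matrices, and parallel composition adds their inverses. So the parameters of a subgraph arise from $O(m)$ additions and rescalings.

Both operations preserve the bound $K^2$ on the ratios $a/d$, $d/a$, $p/a$ and $q/d$. Also $1/a'=d(1+p/a+q/d)$ and $1/d'=a(1+p/a+q/d)$. Hence each operation increases $\max\{a,d,1/a,1/d\}$ by a factor of at most $3K^2$. This proves the first statement, with the bound $K^{O(m)}$.

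For the second, by linearity we may assume that the supplies lie at the ends of one edge. Only the block of that edge carries current. The first statement determines its currents and voltages from the root of its series-parallel decomposition downwards, with a factor $K^{O(m)}$ per level. ∎

By (2), the difference of two solutions of the nonlinear problem solves such a linear problem. So solutions are unique, and are $B$-Lipschitz in the supplies. The following procedure finds them.

**Algorithm Solve.**

1. A single edge is solved directly. If the subgraph has several blocks, solve each separately; the supplies determine the current entering each block at each vertex.
2. Otherwise, choose a node of the binary series-parallel decomposition that contains between one third and two thirds of the edges. It splits the graph into series-parallel graphs $G_1,G_2$ with common terminals $s',t'$.
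3. For $y\in\mathbb R^2$, give $G_1$ the supply $y$ at $s'$, and give $G_2$ the rest of the supply at $s'$. Divide the supply at $t'$ so that both parts balance. Solve both parts, and let $R(y)$ be the voltage across $G_1$ minus the voltage across $G_2$.
4. Find a zero of $R$ by nested binary search, and return the corresponding solutions.

To justify step 4, note that (2) and Claim 1 give $R(y)-R(y')=Z(y-y')$, where $Z$ is a sum of two dominant matrices and hence dominant. So for fixed $y^1$, the function $R^2$ increases in $y^2$, with difference quotients of the form $Z_{22}$. Let $y^2(y^1)$ be its root. The function $R^1(y^1,y^2(y^1))$ has difference quotients of the form $\det Z/Z_{22}$. In both cases the quotients lie between $B^{-O(1)}$ and $B^{O(1)}$. Thus $R$ has a zero, and the two searches find it. By induction, every subproblem has a solution. The recursion has depth $O(\log m)$.

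## 4 A Pseudo-Polynomial Algorithm for a Fixed Number of Players

**Theorem 3.** *If the players have $k$ distinct demands, an $\epsilon$-equilibrium can be computed in time $\mathrm{poly}(|\mathcal I|)\cdot(m\Psi/\epsilon)^{O(k)}$.*

*Proof.* Let $\delta=\epsilon/(8m\Psi)$ and $K=\lceil2\Psi^3/\delta\rceil$. Consider flows in which players with equal demands use the same flow, and player $i$ uses multiples of $v_i/K$. Round marginal costs down to multiples of $\delta$, and use them as edge lengths.

The *signature* of such a flow on a subnetwork lists three numbers for each demand: the flow value, the length of the shortest path, and the length of the longest used path. There are $(m\Psi/\epsilon)^{O(k)}$ signatures. The signature of a series or parallel composition is determined by those of its parts. So dynamic programming finds all attainable signatures, together with a flow for each.

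We return a flow that routes all demands and whose two lengths differ by at most $4m\delta$ for every player. Its unrounded lengths differ by at most $6m\delta$, so it is an $\epsilon$-equilibrium by Lemma 1.

It remains to show that such a flow exists. At an equilibrium $f$, the flow $f^i$ is the unique minimizer of $\sum_e\big(l_e(f_e)x_e+l_e'(f_e)x_e^2/2\big)$ over flows $x$ of value $v_i$. Hence players with equal demands use the same flow. By integrality of flows, we can round each edge flow up or down to the grid while preserving the flow value. No new edge is used, and each path length changes by at most $2m\delta$. ∎

## 5 Hardness of Computing Equilibria for Three Players

**Theorem 4.** *Computing an $\epsilon$-equilibrium of an ASRG, with $\epsilon$ given in binary, is PPAD-complete. For every fixed $n\ge3$, it is PPAD-hard even for $n$ players with a common source and sink, on a series-parallel network with common convex piecewise quadratic costs.*

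The main idea is to perturb an affine game on a very small scale. Near its equilibrium, the game behaves like an electrical network. Currents are changes in the three players' flows, and voltages are changes in their marginal costs.

Section 5.1 makes this precise. Section 5.2 gives a gadget of constant size that acts as a programmable resistor and can also amplify. Section 5.3 uses it to evaluate Boolean circuits. Section 5.4 combines these evaluations with two amplifiers to encode a fixed point problem.

### 5.1 Skeletons

For $z\in\mathbb R^3$ write $\bar z=z^1+z^2+z^3$. A *skeleton* is a series-parallel network in which each edge has a rational *intercept* $a_e$, *slope* $b_e>0$, and *base flow* $x_e\in\mathbb Q^3_{\ge0}$. We require the following.

- For each player $i$, the numbers $x^i_e$ form an $s$-$t$ flow. The vector $y$ of the three flow values is the *value* of the skeleton.
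- The edges used by all three players connect all vertices.
- There are potentials $\pi$ such that $a_e+b_ex^i_e\ge\pi^i(\mathrm{head}(e))-\pi^i(\mathrm{tail}(e))$, with equality exactly when $x^i_e>0$. The vector $M=\pi(t)-\pi(s)$ is the *drop*.

So $x$ is an equilibrium of an affine game with $l_e(\bar x_e)=a_e$ and $l_e'=b_e$, up to making the costs nonnegative. An edge has *level* $k$ if it is used by exactly the players $1,\dots,k$.

A *control* for edge $e$ is a nondecreasing piecewise linear function $h_e$; by default it is zero. Given controls, the *local system* asks for currents $z_e\in\mathbb R^3$, conserved at inner vertices, and voltages $u_e\in\mathbb R^3$. These must satisfy $z^i_e=0$ if $x^i_e=0$, and otherwise
$$u^i_e=b_e(z^i_e+\bar z_e)+x^i_e\,\eta_e,\qquad\text{where }\eta_e=h_e(\bar z_e).\tag{3}$$

We write $z$ for the current through the whole skeleton and $u$ for the voltage across it. The matrix $\mathrm{Id}+\mathbf 1\mathbf 1^T$ is positive definite. So if the $\eta_e$ are prescribed constants, either one of $z$ and $u$ determines a unique solution. With zero controls, the law is $z=Yu$ for a symmetric positive definite matrix $Y$.

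For $g,\theta>0$, the *$(g,\theta)$-copy* of a skeleton has intercepts $\theta a_e$, slopes $b_e/g$, base flows $g\theta x_e$, and controls $h_e(\xi/g)/(g\theta)$. Its value is $g\theta y$ and its drop is $\theta M$. Its solutions are those of the original, with all currents multiplied by $g$.

**Lemma 5.** *Given a skeleton with bounded controls, one can construct in polynomial time a three-player game on the same network, and $\epsilon>0$, with the following property. From any $\epsilon$-equilibrium, one can compute in polynomial time an exact solution of the local system with $z=0$.*

*Proof.* The demands are the coordinates of $y$. For a small $\delta>0$, let $\epsilon=\delta^8$ and
$$l_e(f)=a_e+b_e(f-\bar x_e)+\delta\int_{\bar x_e}^{f}h_e\!\left(\frac{\xi-\bar x_e}{\delta}\right)d\xi .$$
This function is convex, piecewise quadratic and continuously differentiable. Its slope is at least $b_e/2$ once $\delta$ is small. To make it nonnegative, first add to the intercepts the differences of a potential that grows quickly along a topological order. The result is still a skeleton, with the same local system.

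Below, $B$ stands for bounds that are at most exponential in a polynomial of the input size and are independent of $\delta$. In particular $\Psi\le B$, since $l_e''$ is a slope of $h_e$.

Let $f$ be an $\epsilon$-equilibrium. Put $\xi_e=(f_e-\bar x_e)/\delta$ and $\eta_e=h_e(\xi_e)$. With these constants, define affine marginal costs
$$\tilde L^i_e(x+w)=a_e+b_ex^i_e+b_e(w^i_e+\bar w_e)+\delta x^i_e\eta_e.$$
Since the controls are bounded, expanding $L^i_e$ gives $\|L(f)-\tilde L(f)\|\le B\delta\|f-x\|$.

Let $(z_e,u_e)$ solve (3) with these constants $\eta_e$ and with $z=0$. Its entries are at most $B$. For small $\delta$, the flow $g$ given by $g_e=x_e+\delta z_e$ is feasible. Moreover, $\tilde L^i_e(g)$ is at least the difference of $\pi^i$ along $e$ plus $\delta u^i_e$. Equality holds if $x^i_e>0$, and on the other edges the slack in the skeleton absorbs the terms of order $\delta$. Hence $\langle\tilde L(g),f-g\rangle\ge0$.

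Lemma 1 gives $\langle L(f),f-g\rangle\le B\delta^4$. Writing $d=\|f-g\|$, we obtain
$$d^2/B\;\le\;\langle\tilde L(f)-\tilde L(g),f-g\rangle\;\le\;B\delta^4+B\delta(d+B\delta)\,d .$$
For small $\delta$ this yields $d\le B\delta^2$, and so $|\xi_e-\bar z_e|\le B\delta$.

Finally, fix for each $e$ a linear piece of $h_e$ that contains $\xi_e$. Consider the linear program that minimizes $\max_e|\xi'_e-\bar z_e|$ subject to the following constraints: the currents and voltages satisfy the linear equations of the local system with $z=0$, each $\xi'_e$ lies in the chosen piece, and $\eta_e=h_e(\xi'_e)$. Its optimum is at most $B\delta$. Its data do not depend on $\delta$, so a positive optimum would be at least $1/B$. Hence some $\delta$ of polynomial bit length forces the optimum to be zero, and an optimal point is the required solution. ∎

### 5.2 Gadget $\mathcal H$

The gadget has two kinds of parts, which are constructed in Appendices A.2 and A.3. Both have constant size, so they can be built into the reduction.

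A skeleton with numbers $c_e\ge0$ on its edges is *tame* if the local system has a unique solution for every $u$ whenever the controls are linear with slopes in $[0,c_e]$. We call $c_e$ the *mark* of $e$.

**Claim 2 (amplifier).** *There is a tame skeleton $\mathcal A$, with value $y$ and drop $M$ satisfying $M^1>M^2>M^3$, that has two further properties. First, some edge $\alpha$ with $c_\alpha=0$ lies on every path. Second, under the controls $h_e(\xi)=c_e\xi$, its law $z=Y_{\mathcal A}u$ satisfies $\langle\mathbf 1,Y_{\mathcal A}y\rangle<0$.*

This is the step for which three players are essential. A control on $\alpha$ has the same effect as replacing $u$ by $u-y\eta_\alpha$. So increasing $\eta_\alpha$ increases the total current $\bar z$, which in turn increases $\eta_\alpha$.

**Claim 3 (sensors).** *There are nine skeletons $\mathcal S_{jk}$, for $j,k\in[3]$, each with drop $M$. There are also positive definite matrices $Y_j$, a basis $q_1,q_2,q_3$ of $\mathbb R^3$, and for each $j$ a basis $p_{j1},p_{j2},p_{j3}$, such that the following holds for all small $c>0$. For every piecewise linear $\varphi$ with slopes in $[0,2c]$, one can compute controls under which $\mathcal S_{jk}$ has the law*
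$$z=Y_ju+p_{jk}\,\varphi(\langle q_j,u\rangle).$$
*The controls are bounded if $\varphi$ is.*

We now describe what these parts achieve. Fix a constant $\gamma>0$ and vectors $p^*,q^*\in\mathbb Q^3$. A *signal network* is a series-parallel network in which each edge has a rational *conductance* $g>0$. The current $I\in\mathbb R^3$ and the voltage $U\in\mathbb R^3$ on the edge obey
$$I=g\big(U+\Phi(U)+p^*w\big),\qquad \Phi(U)_i=\sum_{j=1}^3\varphi_{ij}(U_j).\tag{4}$$
The $\varphi_{ij}$ are arbitrary $\gamma$-Lipschitz piecewise linear functions, chosen separately for each edge. On an ordinary edge, $w=0$. On an *amplifier edge*, $w$ is an unknown subject to
$$w=\big[\lambda(\langle q^*,U\rangle+w)\big],\tag{5}$$
where $[\cdot]$ is the projection onto $[0,1]$, and $\lambda>0$ is chosen for that edge. A *solution* satisfies these laws and has zero current through the whole network.

**Lemma 6.** *There are $\gamma>0$ and nonzero $p^*,q^*$ with $\|p^*\|\|q^*\|<1$ for which solving a signal network reduces in polynomial time to solving, with $z=0$, the local system of a skeleton with bounded controls.*

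*Proof.* Let $\mathcal H$ be the parallel composition of the nine sensors and the $(\sigma,1)$-copy of $\mathcal A$, for a small constant $\sigma$. We first allow unbounded controls.

Let $Y_S=3(Y_1+Y_2+Y_3)$, and let $\mu>0$ be its least eigenvalue. Choose $c$ so small that $2c\sum_{j,k}\|p_{jk}\|\|q_j\|\le\mu/4$. Then $Y_*=Y_S+c\sum_{j,k}p_{jk}q_j^T$ is invertible.

In $\mathcal S_{jk}$ use the function $c\xi+\psi_{jk}(\xi)$, where $\psi_{jk}$ is $c$-Lipschitz. In $\mathcal A$ use the controls $c_e\xi$ on edges $e\ne\alpha$, and write $w=\eta_\alpha$. Let $Q$ be the matrix with rows $q_j^T$, let $P=QY_*^{-1}$, and change coordinates to $U=Qu$ and $I=Pz$. The law of $\mathcal H$ becomes
$$I=U+\sum_{j,k}Pp_{jk}\,\psi_{jk}(U_j)+\sigma PY_{\mathcal A}Q^{-1}U+p^*w,\qquad p^*=-\sigma PY_{\mathcal A}y .$$

For each $j$, the vectors $Pp_{jk}$ form a basis. So there is $\gamma>0$, independent of $\sigma$, such that the sum can be made equal to any $\Phi$ whose components $\varphi_{ij}$ are $2\gamma$-Lipschitz. Choose $\sigma$ so that the entries of $\sigma PY_{\mathcal A}Q^{-1}$ are at most $\gamma$ in absolute value. The sum can then cancel this term and still realize (4) with $g=1$.

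Let $\kappa=-\langle\mathbf 1,Y_{\mathcal A}y\rangle>0$. Before scaling by $\sigma$, the total current on $\alpha$ is
$$\langle\mathbf 1,Y_{\mathcal A}(u-yw)\rangle=\kappa(\langle q^*,U\rangle+w),\qquad q^*=(Y_{\mathcal A}Q^{-1})^T\mathbf 1/\kappa .$$
So the control $h_\alpha(\xi)=[\lambda\xi/\kappa]$ gives (5), and $h_\alpha=0$ gives an ordinary edge. Both $p^*$ and $q^*$ are nonzero since $\kappa\ne0$. For small $\sigma$ we have $\|p^*\|\|q^*\|<1$.

Now take a signal network with conductances $g_\ell$. Let $\theta_\ell$ be the voltage on edge $\ell$ in the ordinary scalar electrical $s$-$t$ flow of unit value with these conductances. It is positive, because the network is series-parallel. Replace $\ell$ by the $(g_\ell,\theta_\ell)$-copy of $\mathcal H$, with controls chosen as above.

The values of the copies are proportional to $g_\ell\theta_\ell$, so they are conserved. Their drops $\theta_\ell M$ are potential differences. Hence the result is a skeleton. The change of coordinates is the same in every copy, so a solution of its local system gives a solution of the signal network.

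It remains to make the controls bounded. Clip to $[-T,T]$ the argument of each sensor function and of each control $c_e\xi$. Any solution of the clipped $\mathcal A$ is also a solution for some linear controls with slopes in $[0,c_e]$, at voltage $u-yw$. By tameness and compactness, its currents are at most $C(\|u\|+1)$, for a constant $C$ independent of $T$. Choose $\sigma\le\mu/(4C)$. Then every copy of $\mathcal H$ satisfies
$$\|z_\ell/g_\ell-Y_Su_\ell\|\le\tfrac\mu2\|u_\ell\|+C_0,$$
where $C_0$ depends on the values $\varphi_{ij}(0)$ but not on $T$. By (1),
$$0=\sum_\ell\langle u_\ell,z_\ell\rangle\ge\sum_\ell g_\ell\big(\tfrac\mu2\|u_\ell\|^2-C_0\|u_\ell\|\big).$$
This bounds all the $u_\ell$, and hence all the clipped arguments, independently of $T$. So for some $T$ of polynomial bit length, no clipping occurs in any solution. ∎

### 5.3 Computing with signal networks

If a two-terminal signal network has voltage $U$ and current $I$, we call $J=I-U$ its *excess*. To add a *section* to a network, put an ordinary edge of conductance $1$ in series with it, and then an ordinary edge of conductance $1/2$ in parallel with the result. Primed letters refer to the enlarged network, and $W=U'-U$ is the voltage on the series edge. We use two kinds of sections.

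**Linear sections.** Let $T$ be a matrix close to $\mathrm{Id}/2$. Give the series edge the law $W=(T^{-1}-\mathrm{Id})I$, and give the parallel edge the current $(\mathrm{Id}-T)U'$. Both have the form (4) if $\|T-\mathrm{Id}/2\|$ is below a constant, which we take to be at most $1/10$. From $U'=I-J+W$ we get $I=T(U'+J)$, and therefore
$$U=TU'-(\mathrm{Id}-T)J,\qquad J'=TJ.\tag{6}$$

**Shear sections.** Let $\{i,j\}=\{1,2\}$, and let $\varphi$ be piecewise linear and $(\gamma/2)$-Lipschitz. Give the series edge the law $I=W+e_i\varphi(2W_j)$, and give the parallel edge the current $(U'-e_i\varphi(U'_j))/2$. Suppose $J$ is a multiple of $e_3$. Then $W_j=I_j=U_j$, so $U'_j=2W_j$. It follows that $U'=2I-J-e_i\varphi(U'_j)$, and therefore
$$U=\tfrac12\big(U'+e_i\varphi(U'_j)-J\big),\qquad J'=\tfrac12J.\tag{7}$$

Thus voltages travel inwards through the sections, and excess travels outwards. We first show that the two can be transformed independently. A *transformer* is a sequence of linear sections.

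**Claim 4.** *For any $A,B\in SL_3(\mathbb Q)$ there is a transformer for which*
$$U=\tau AU'-RJ,\qquad J'=\tau BJ.$$
*Here $\tau=2^{-K}$, where $K$ is the number of sections, and $R$ is a matrix with $\|R\|\le1$.*

*Proof.* Use sections with matrices $S_1/2,\dots,S_K/2$, listed from the outside in. By (6), the equations hold with $A=S_K\cdots S_1$ and $B=S_1\cdots S_K$. Adding an innermost section with matrix $T$ replaces $R$ by $TRT+\mathrm{Id}-T$. This has norm at most $0.36+0.6<1$.

Let $E_{ij}(\xi)=\mathrm{Id}+\xi e_ie_j^T$ for $i\ne j$. Dividing $\xi$ into small steps realizes the pair $(A,B)=(E_{ij}(\xi),E_{ij}(\xi))$ for any rational $\xi$. If $k$ is the third index, the sequence
$$E_{ik}(\xi),\quad E_{kj}(1),\quad E_{ik}(-\xi),\quad E_{kj}(-1)$$
realizes $(E_{ij}(-\xi),E_{ij}(\xi))$. Concatenating these realizes $(\mathrm{Id},E_{ij}(2\xi))$ and $(E_{ij}(2\xi),\mathrm{Id})$. The matrices $E_{ij}(\xi)$ generate $SL_3(\mathbb Q)$. ∎

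Call a real number *clear* if its distance from every integer is at least $1/100$.

**Claim 5.** *Suppose we are given a Boolean circuit for a function $d:\{0,\dots,2^N-1\}^2\to\{-1,0,1\}$, and increasing rational affine maps $r_1(U_1)$ and $r_2(U_2)$. For every $\vartheta>0$ below a bound of polynomial bit length, one can construct in polynomial time a signal network whose excess at voltage $U$ is $\vartheta F(r_1,r_2)\,e_3$. Here $|F|\le1$ everywhere, and*
$$F(r_1,r_2)=d(\lfloor r_1\rfloor,\lfloor r_2\rfloor)\quad\text{whenever }r_1,r_2\in(0,2^N)\text{ are clear.}$$

*Proof.* Start with one edge whose law is $I=U+e_3\varphi(U_2)$. Surround it by shear sections, and by linear sections with diagonal $T$ and $T_{33}=1/2$. By (6) and (7), the excess is always a multiple of $e_3$, is halved by each section, and has no effect on the first two voltage coordinates.

At depth $k$ from the outside, regard $2^kU_1$ and $2^kU_2$ as two *registers*. Going inwards, a section either multiplies the registers by rationals close to $1$, or adds to one register a $(\gamma/2)$-Lipschitz function of the other. Repeating the first operation multiplies a register by any positive rational $\theta$, using $O(1+|\log\theta|)$ sections. By scaling a register down, adding to it, and scaling it back, we can add *any* piecewise linear function of the other register. We call this a *shear*. In particular, we can load $r_1$ and $r_2$ into the registers.

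View a clear number in $(0,2^h)$ as a stack of $h$ cells. The cells hold the bits of its integer part, with the most significant on top. The heights of the stacks are fixed in advance at every step, and fractional parts never change.

A function of the top two cells is a step function with at most three jumps, all at integers. On clear numbers it agrees with a piecewise linear function that has a constant number of pieces. So one shear can write any Boolean function of the top two cells of one stack into any empty cell of the other. Two shears move a cell from the top of one stack to the top of the other: the first copies it, and the second subtracts it using the copy.

These operations evaluate the circuit, whose gates we may assume have two inputs. First move all cells of the first stack onto the second. The first register now lies in $(0,1)$, so we may regard it as a stack of empty cells. Allot two cells at the bottom for the output. Above them allot two adjacent cells to each gate, with earlier gates higher up. Then move the $2N$ input cells on top of these.

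Now move the cells one by one to the second stack. Whenever an input cell, or both cells of a gate, arrive on top, write the value of that input or gate into each cell that needs it. Those cells are still on the first stack and are empty.

At the end, the top two cells of the second stack encode $d$. The innermost edge reads them with a piecewise linear function that takes values in $[-1,1]$. Multiply this function by $2^K\vartheta$, where $K$ is the number of sections. For small $\vartheta$, the result is $\gamma$-Lipschitz in $U_2$. ∎

### 5.4 The reduction

We reduce from the following problem, which is PPAD-complete [3]. A Boolean circuit colours the grid $\{0,\dots,2^N-1\}^2$ with three colours, which we identify with the vectors
$$d_1=(1,0),\qquad d_2=(0,1),\qquad d_3=(-1,-1).$$
The left column has colour $d_1$, the rest of the bottom row has colour $d_2$, and the rest of the boundary has colour $d_3$. The task is to find a $2\times2$ block that contains all three colours.

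*Proof of Theorem 4.* We build a signal network from twenty parallel branches. Each branch is a network inside a transformer. The transformers do not depend on the instance. By adding sections with $T=\mathrm{Id}/2$, we give them all the same $\tau$.

- For $i\in\{1,2\}$, take an amplifier edge with $g=1$, $\Phi=0$ and unknown $w_i$. Its excess is $p^*w_i$. Its transformer has $A^Tq^*=e_i$ and $Bp^*=-e_i$. Such matrices exist because $p^*$ and $q^*$ are nonzero. Let $R_i$ be the matrix $R$ of this transformer.
- For $i\in\{1,2\}$ and $k\in[9]$, take the network of Claim 5 for the $i$th coordinate of the colouring, with the maps
$$r_j(U_j)=(2^N-1)\frac{20}{\tau^2}\,U_j+\frac14+\frac k{20}.$$
Write its excess as $\vartheta F_{ik}e_3$. Its transformer has $A=\mathrm{Id}$ and $Be_3=-e_i$.

Consider any solution. Let $U$ be the voltage across the branches, and let $G_i=\sum_kF_{ik}$. The currents of the branches sum to zero, so
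$$U_i=\frac{\tau}{20}(w_i+\vartheta G_i)\qquad\text{for }i=1,2.$$
By Claim 4, the argument of amplifier $i$ in (5) is $\lambda$ times
$$\tau U_i-\langle q^*,R_ip^*\rangle w_i+w_i=\kappa_iw_i+\frac{\tau^2\vartheta}{20}G_i,\qquad \kappa_i=1+\frac{\tau^2}{20}-\langle q^*,R_ip^*\rangle .$$
Since $\|p^*\|\|q^*\|<1$ and $\|R_i\|\le1$, the constant $\kappa_i$ is positive. We choose $\lambda=1/\kappa_i$. Then (5) reads $w_i=[w_i+\vartheta_iG_i]$ for some $\vartheta_i>0$. Consequently, with $w=(w_1,w_2)$ and $G=(G_1,G_2)$,
$$\langle c,G\rangle\le0\quad\text{for every direction }c\text{ that is feasible at }w\text{ in }[0,1]^2.\tag{8}$$

Next, each network from Claim 5 has voltage $\tau U-RJ$, with $\|J\|\le\vartheta$. Its first two coordinates are within $2\vartheta$ of $\tau^2w_1/20$ and $\tau^2w_2/20$. Choose $\vartheta$ so small that the inputs $(r_1,r_2)$ of both networks with index $k$ are within $1/100$ of the *sample*
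$$P_k=(2^N-1)\,w+\Big(\frac14+\frac k{20}\Big)(1,1).$$

Call a sample *good* if both of its coordinates are at least $1/50$ away from the integers. The samples are spaced $1/20$ apart and span less than $1/2$. So at most two samples are not good, and the grid points $\lfloor P_k\rfloor$ lie in one $2\times2$ block. For a good sample, $(F_{1k},F_{2k})$ is the colour of $\lfloor P_k\rfloor$.

We show that all three colours occur among the good samples. If $w$ lies on a side of the square, all the $\lfloor P_k\rfloor$ lie on the corresponding side of the grid. In each case below, $c$ is feasible at $w$ and has inner product $1$ with every colour that can occur.

| Position of $w$ | Possible colours | $c$ |
|---|---|---|
| $w_1=0$ | $d_1$ | $(1,0)$ |
| $w=(1,1)$ | $d_3$ | $(-1,0)$ |
| $w_1=1,\ w_2<1$ | $d_2,d_3$ | $(-2,1)$ |
| $0<w_1<1,\ w_2=0$ | $d_1,d_2$ | $(1,1)$ |
| $0<w_1<1,\ w_2=1$ | $d_1,d_3$ | $(1,-2)$ |

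If $w$ is interior and some colour is missing, one of the last three vectors serves as $c$. In every case, each good sample contributes $1$ to $\langle c,G\rangle$, and each other sample contributes at least $-3$. So $\langle c,G\rangle\ge7-6>0$, contradicting (8).

Hence every solution of the signal network gives a block with all three colours. Lemmas 6 and 5 turn the network into a three-player game on a series-parallel network, which proves hardness for $n=3$. For larger $n$, add players with demand $\epsilon/\mathrm{poly}(m,n,\Psi)$. An $(\epsilon/2)$-equilibrium of the new game then restricts to an $\epsilon$-equilibrium of the old one.

For membership, consider the map that sends $f$ to the Euclidean projection of $f-L(f)$ onto the polytope of feasible flows. It is computable in polynomial time and has Lipschitz constant $\mathrm{poly}(n,\Psi)$. For such a map, finding a point that moves by at most $\delta$ is in PPAD [8]. The optimality condition for the projection shows that such a point has $\Delta(f)\le\mathrm{poly}(m,n,\Psi)\,\delta$. Lemma 1 completes the proof. ∎

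## A Appendix

### A.1 Implementation of Solve

*Proof of Theorem 2.* We first bound the search intervals. By (2), a solution satisfies $\Lambda_e(X_e)=Z_e(X_e+Z_e^{-1}\Lambda_e(0))$ for some $Z_e\in\mathcal D$. So the shifted currents solve a linear subproblem. By Claim 1, the solution is at most $B^{O(1)}(1+S)$, where $S$ is the largest supply. The same type of bound holds for both binary searches.

Suppose an increasing function has difference quotients between $B^{-O(1)}$ and $B^{O(1)}$, and can be evaluated with error $\delta'$. Binary search locates its root to within $B^{O(1)}\delta'$. Indeed, we may stop when a computed value is at most $\delta'$ in absolute value, and otherwise its sign is correct.

We apply this to both searches. Since solutions are Lipschitz in the supplies, accuracy $\delta$ in a call needs only accuracy $\delta/B^{O(1)}$ in its recursive calls. Thus the searches run on numbers of $O(\log m\log B+\log(1/\delta))$ bits, and each call makes polynomially many recursive calls in this quantity and $m$. The depth is $O(\log m)$, so there are $(m\log(K/\delta))^{O(\log m)}$ calls in total.

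It remains to remove negative flows. Let $X$ be the exact solution when each group's demand $D_j$ is supplied at $s$ and withdrawn at $t$. Let $g^j$ be any nonnegative flow of value $D_j$. Applying (1) to $g^j-X^j$ gives
$$\sum_eL^j_e(X_{e,+})\,(g^j_e-X^j_e)=K\sum_eX^j_{e,-}\,(g^j_e+X^j_{e,-})\ge K\sum_e(X^j_{e,-})^2.\tag{9}$$

Let $\nu$ be the largest negative part. Every edge lies in an $s$-$t$ cut with no backward edges, so $X^j_e\le D_j+m\nu$. Hence the left side of (9) is at most $C(1+\nu)^2$, where $C=\mathrm{poly}(m,\Psi)$. For $K\ge4C$ this gives $\nu\le2\sqrt{C/K}$.

For each edge, add $\nu$ units to $X^j$ along an $s$-$t$ path through that edge. Then scale down to value $D_j$. This gives a feasible flow within $2m\nu$ of $X^j$ on every edge.

We output the feasible pair of group flows that is closest, in the maximum norm, to the computed approximation of $X$, and divide it equally within groups. It is within $2m\nu+2\delta$ of $X$. By (9) and the Lipschitz bound on marginal costs, it has $\Delta(f)\le\mathrm{poly}(m,\Psi)(\nu+\delta)$. So by Lemma 1 it suffices to take $K$ and $1/\delta$ polynomial in $m$, $n$, $\Psi$ and $1/\epsilon$. ∎

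### A.2 The amplifier

*Proof of Claim 2.* For a tame skeleton under the controls $c_e\xi$, define its *response* $q$ by $\bar z=\langle q,u\rangle$. We want $\langle q,y\rangle<0$. We give a step that changes the response, and apply it six times. All parameters are rational.

**The step.** Let $\mathcal X$ be tame, with response $q$ and drop $M$ satisfying $M^1>M^2>M^3$. Choose $r\in(0,1)$ with
$$\frac r{1-r}<\Gamma(\mathcal X):=\frac{M^2-M^3}{M^1-M^2},$$
and choose $0<b<1-r$. Define $\theta$ by $\theta(M^1-M^2)=b(1-r)$.

Put the $(\sigma,\theta)$-copy of $\mathcal X$ in parallel with a level-2 edge $\beta$ that has slope $b$, base flow $(1,r,0)$, and intercept $\theta M^2-br$. The skeleton conditions on $\beta$ hold with equality for players 1 and 2. They are strict for player 3 by the choice of $r$. The value $y'$ of the result tends to $(1,r,0)$ as $\sigma\to0$.

Put this in series with one of the following two parts, whose marks are zero.

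- The *plain* part is a level-3 edge with slope $1$, intercept $0$, and base flow $y'$.
- The *bypassed* part is a level-3 edge with slope $1$, intercept $0$, and base flow $(y'^2+b,\,y'^2,\,y'^3)$, in parallel with a level-1 edge of slope $b$. The latter carries the rest of player 1's flow, $y'^1-y'^2-b$, which lies in $(0,1)$ for small $\sigma$. Equality for player 1 forces its intercept to be $y'^2+b-b(y'^1-y'^2-b)$. This exceeds $y'^2$ and $y'^3$, as required.

In both cases the new drop again has strictly decreasing coordinates. In the bypassed case, its first two coordinates differ by at most $2b$, and its last two differ by at least $r/2$. So the new $\Gamma$ is at least $r/(4b)$.

By the Sherman–Morrison formula, the voltage across the added part is $Zz$, where
$$Z=\mathrm{Id}+\mathbf 1\mathbf 1^T-\kappa\,(2,1,1)^T(2,1,1).$$
Here $\kappa=0$ for the plain part, and $\kappa=1/(2+2b)$ for the bypassed part.

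**Tameness.** Give $\beta$ the control $c\xi$ with $c\in[0,\infty]$, where $c=\infty$ stands for the equation $\bar z_\beta=0$. The copy of $\mathcal X$ has the law of $\mathcal X$ multiplied by $\sigma$, so the equations also make sense at $\sigma=0$. There the copy carries no current, so $z^3=0$ and
$$(u^1,u^2)^T=Z'(z^1,z^2)^T+(1,r)^T\eta_\beta .\tag{10}$$
Here $Z'$ is the top left $2\times2$ block of $Z+b(\mathrm{Id}+\mathbf 1\mathbf 1^T)$.

The matrix $Z'$ is symmetric and positive definite. Its diagonal entries exceed its off-diagonal entry, by $1-2\kappa+b$ and $1+\kappa+b$ respectively. Hence $Z'^{-1}\mathbf 1$ is a positive vector, and $\langle\mathbf 1,Z'^{-1}(1,r)^T\rangle>0$. So (10) and the control have a unique solution for every $c\in[0,\infty]$.

The laws of $\mathcal X$ allowed by its marks form a compact set, and so does $[0,\infty]$. Therefore the system remains nonsingular for all of them when $\sigma$ is small. The new skeleton is thus tame for any finite mark $c_\beta$.

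**The new response.** For $c=\infty$, the total current is that of the copy of $\mathcal X$, namely $\sigma\langle q,u-Zz\rangle$. At $\sigma=0$ we have $z=\rho\,(-1,1,0)$ for some scalar $\rho$. Then $Zz=\rho\zeta$, where
$$\zeta=(-1,1,0)+\kappa\,(2,1,1).$$
Eliminating $\eta_\beta$ from (10) gives $u^2-ru^1=\rho\,(\zeta^2-r\zeta^1+b(1+r))$. So by taking $\sigma$ small and then $c_\beta$ large, we can make the new response, divided by $\sigma$, arbitrarily close to
$$q'=q-\frac{\langle q,\zeta\rangle}{\zeta^2-r\zeta^1+b(1+r)}\,(-r,1,0).$$
This has two useful limits.

- For the bypassed part with $r,b\to0$, we have $\zeta\to(0,\tfrac32,\tfrac12)$, and $q'\to(q^1,\,-q^3/3,\,q^3)$.
- For the plain part with $r\to1$ and $b\to0$, we have $q'\to\big(\tfrac{q^1+q^2}2,\,\tfrac{q^1+q^2}2,\,q^3\big)$.

**Three rounds.** A round is a bypassed step followed by a plain step. The bypassed step may use any small $r$. By choosing its $b$ much smaller still, we make $\Gamma$ as large as we like, so the plain step may use $r$ as close to $1$ as we like. Thus, up to positive scaling and with arbitrarily small error, a round takes the response $(\omega,\omega,1)$ to $(\omega',\omega',1)$, where
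$$\omega'=\tfrac12\big(\omega-\tfrac13\big).$$

Start from a single level-3 edge with slope $1$, intercept $0$, base flow $(3,2,1)$ and mark $0$. Its response is $\mathbf 1/4$, so $\omega=1$. Three rounds give $\omega=1/3$, then $0$, then $-1/6$.

The final value $y$ is arbitrarily close to $(1,1,0)$. So the inner product of $y$ with the normalized response is close to $-1/3$, and is negative. We take $\alpha$ to be the plain part of the last step. ∎

### A.3 The sensors

*Proof of Claim 3.* Take a level-3 edge with slope $b$, intercept $0$ and base flow $y$. Put it in series with three parallel edges, of levels $k=1,2,3$, with slopes $1/g_k$ and intercepts $a_k$. With $M'=M-by$, this is a skeleton with drop $M$ provided that
$$M'^1>a_1>M'^2>a_2>M'^3>a_3\qquad\text{and}\qquad y^i=\sum_{k\ge i}g_k(M'^i-a_k).$$
Let $z=Yu$ be its law with zero controls, and let $q=Y\mathbf 1$. The matrix $Y$ depends only on the slopes.

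First set $b=0$. A level-$k$ edge then contributes $g_k(e_1+\dots+e_k)/(k+1)$ to $q$. So $q$ ranges over an open set as the $g_k$ vary, and we can choose three triples $(g_k)$ that give a basis $q_1,q_2,q_3$.

For each triple, the map from $(a_k)$ to $y$ is affine, triangular and invertible. So $y$ also ranges over an open set, and we can choose a basis $y_{j1},y_{j2},y_{j3}$ from it. Keep these choices, take $b>0$ small, and solve again for the $a_k$. The strict inequalities and the independence of the $q_j$ persist. This defines $\mathcal S_{jk}$ and $Y_j$. We put $p_{jk}=-Y_jy_{jk}$, which gives a basis for each $j$.

With a control $h$ on the first edge, the law is $z=Y_j(u-y_{jk}\eta)$, where $\eta=h(\bar z)$. Hence $\bar z=\langle q_j,u\rangle-\kappa\eta$, where $\kappa=\langle q_j,y_{jk}\rangle$. Suppose $2c|\kappa|<1$. Then $\xi\mapsto\xi-\kappa\varphi(\xi)$ is an increasing piecewise linear bijection, and we define $h$ by
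$$h(\xi-\kappa\varphi(\xi))=\varphi(\xi).$$
This function is nondecreasing and piecewise linear, and is bounded if $\varphi$ is.

In any solution, write $\bar z=\xi-\kappa\varphi(\xi)$. Then $\eta=\varphi(\xi)$, so $\xi=\bar z+\kappa\eta=\langle q_j,u\rangle$. This gives the stated law. ∎
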